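\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\begin{document}

\begin{center}
{\large\bf PARTITION FUNCTIONS OF THE EDGE-COLORING MODEL:\\
A RANK THRESHOLD AND POSITIVE CHARACTERISTIC}
\end{center}
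\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Let $f$ be a multiplicative graph invariant with values in any field. We show that if its $2n$th connection matrix has rank less than $(2n-1)!!$ for a single $n$, then its $k$th connection matrix has rank at most $(2n-2)^k$ for every $k$. Over $\C$ both bounds are best possible. Over a perfect field of positive characteristic, this condition characterizes the partition functions of ordinary edge-coloring models. Over algebraically closed fields of odd characteristic we determine the least number of colors.
}

\section{Introduction}

Throughout, $\F$ is a field, $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Graphs are finite and undirected, and may contain loops, parallel edges and vertexless loops $\bigcirc$. We write $\cG$ for the set of their isomorphism classes. An {\em $n$-color edge-coloring model over $\F$} (cf.\ de la Harpe and Jones \cite{HJ}) is a function $y:\N^n\to\F$. Its {\em partition function} is
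\[
Z_y(G):=\sum_{\kappa:E(G)\to[n]}\ \prod_{v\in V(G)}y(\kappa_v),
\]
where the $i$th entry of $\kappa_v\in\N^n$ counts the edge ends at $v$ that have color $i$. Thus $Z_y(\bigcirc)=n$. Moreover, $Z_y$ is {\em multiplicative}: it takes the value $1$ on the empty graph and turns disjoint unions into products.

A {\em $k$-fragment} is a graph in which $k$ vertices of degree one carry the labels $1,\ldots,k$. Two $k$-fragments $G,H$ are glued to a graph $G\cdot H$ by deleting the labeled vertices and fusing the two edge ends labeled $i$, for each $i$. For $f:\cG\to\F$, the {\em $k$th connection matrix} $C_{f,k}$ has rows and columns indexed by the $k$-fragments, and entries $f(G\cdot H)$. Let $r_k(f)$ be its rank. Let $\cI_k$ be its null space, which consists of formal linear combinations of $k$-fragments. If $f(\emptyset)=1$, then $f$ is multiplicative if and only if $r_0(f)\le1$.

Schrijver \cite{Sch} proved that $f:\cG\to\C$ is the partition function of an edge-coloring model if and only if $f(\emptyset)=1$, $f(\bigcirc)$ is real, and $r_k(f)\le f(\bigcirc)^k$ for all $k$. Characterizations of other kinds had been given by Szegedy \cite{Sze} over the reals, and by Draisma, Gijswijt, Lov\'asz, Regts and Schrijver \cite{DGLRS} over algebraically closed fields of characteristic $0$. Regts and Sevenster \cite{RS} introduced {\em mixed partition functions}, in which some colors are fermionic, and conjectured that these account for all exponentially bounded ranks. Whistler \cite[Theorem 1.1]{Whi} recently proved this:
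\begin{equation}\label{whistler}
\parbox{4.2in}{For real $R\ge1$, a function $f:\cG\to\C$ is a mixed partition function with at most $R$ colors if and only if $f(\emptyset)=1$ and $r_k(f)\le R^k$ for all $k\in\N$.}
\end{equation}

Both rank characterizations involve infinitely many matrices, and both are over $\C$. We remove these two restrictions. Call a $2n$-fragment a {\em matching} if it consists of $n$ disjoint edges with all ends labeled. There are $(2n-1)!!=1\cdot3\cdots(2n-1)$ matchings.

\begin{theorem}\label{gap}
Let $\F$ be any field, let $f:\cG\to\F$ be multiplicative, and let $n\ge1$. Suppose that $r_{2n}(f)<(2n-1)!!$, or more generally that the rows of $C_{f,2n}$ indexed by matchings are linearly dependent. Then
\[
r_k(f)\le(2n-2)^k\qquad\text{for all }k\ge1.
\]
\end{theorem}

This strengthens the theorems of Whistler and of Schrijver as follows.

\begin{corollary}
{\rm(a)} A multiplicative $f:\cG\to\C$ is a mixed partition function if and only if $r_{2n}(f)<(2n-1)!!$ for some $n\ge1$.

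{\rm(b)} For each $d\in\N$ there is an $m$ such that a multiplicative $f:\cG\to\C$ is the partition function of a $d$-color edge-coloring model if and only if $f(\bigcirc)=d$ and $r_{2m}(f)\le d^{2m}$.
\end{corollary}

In positive characteristic, fermionic colors turn out to be unnecessary.

\begin{theorem}\label{main}
Let $\F$ be a perfect field of characteristic $p>0$, and let $f:\cG\to\F$ satisfy $f(\emptyset)=1$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $f$ is the partition function of an edge-coloring model over $\F$;
\item[\rm(ii)] there is an $R\ge1$ such that $r_k(f)\le R^k$ for all $k\in\N$;
\item[\rm(iii)] $f$ is multiplicative and $r_{2n}(f)<(2n-1)!!$ for some $n\ge1$.
\end{itemize}
\end{theorem}

For instance, the reduction modulo $p$ of any integer-valued mixed partition function is an ordinary partition function over $\F_p$, since reduction does not increase ranks.

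To count colors, identify $\sigma\in S_m$ with the matching that joins $i$ to $m+\sigma(i)$ for $i\in[m]$, and put $q_m:=\sum_{\sigma\in S_m}\sgn(\sigma)\sigma$. Define
\[
N(f):=\sup\{m\mid q_m\notin\cI_{2m}\},\qquad
\rho(f):=\sup_{k\ge1}r_k(f)^{1/k},\qquad
\phi_i:=\frac{\sin(i\pi/p)}{\sin(\pi/p)}.
\]

\begin{theorem}\label{colors}
Let $\F$ be algebraically closed of characteristic $p>0$, and let $f$ satisfy the conditions of Theorem \ref{main}. Then there are $m_1,\ldots,m_{p-1}\in\N$ with
\[
N(f)=\sum_{i=1}^{p-1}m_i\,i,\qquad \rho(f)=\sum_{i=1}^{p-1}m_i\,\phi_i .
\]
In particular, $\rho(f)\le N(f)\le(p-1)\rho(f)$. The least number of colors of an edge-coloring model with partition function $f$ is $N(f)$ if $p$ is odd, and is $N(f)$ or $N(f)+2$ if $p=2$.

Moreover, for odd $p$, an arbitrary $f:\cG\to\F$ is the partition function of an $n$-color edge-coloring model if and only if $f$ is multiplicative, $f(\bigcirc)=n$ in $\F$, and $q_{n+1}\in\cI_{2n+2}$.
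\end{theorem}

The last statement is a counterpart of the theorem of \cite{DGLRS} in odd characteristic. Section \ref{examples} shows that the threshold $(2n-1)!!$ is best possible over every field other than the prime fields $\F_p$, and that the base $2n-2$ is best possible in characteristic $0$. It also shows that the factor $p-1$ and the exception for $p=2$ are needed, and that Theorem \ref{main} is false over $\F_p(t)$. We do not determine the best threshold over $\F_p$, nor the imperfect fields over which Theorem \ref{main} holds.

The proof of Theorem \ref{gap} is elementary. It adapts Latyshev's argument \cite{Lat} for algebras with a polynomial identity. Qualitative statements of this type are known for abelian tensor categories (\cite{Del}, \cite[Section 4]{CEO}), but our category is not known to be abelian, or even to have finite-dimensional morphism spaces, until Theorem \ref{gap} has been proved.

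For Theorems \ref{main} and \ref{colors} we first follow Whistler \cite{Whi}: the fragments form a tensor category, which is semisimple by an argument of Schrijver. We then use the following theorem, due to Deligne \cite{Del} in characteristic $0$ and to Coulembier, Etingof and Ostrik \cite[Theorem 1.1]{CEO} in characteristic $p$.
\begin{equation}\label{fiber}
\parbox{4.2in}{Let $\cC$ be a semisimple rigid symmetric tensor category over an algebraically closed field $\F$, with $\End(\one)=\F$, in which the length of $A^{\otimes m}$ is exponentially bounded in $m$ for each object $A$. Then $\cC$ has a faithful exact symmetric tensor functor to super vector spaces if $\operatorname{char}\F=0$, and to the Verlinde category $\Ver_p$ if $\operatorname{char}\F=p>0$. The functor is unique up to isomorphism of tensor functors.}
\end{equation}
Objects of $\Ver_p$ are not vector spaces, so this does not yet give an edge-coloring model. The main new step is Proposition \ref{lift}, which lifts symmetric tensors of all degrees from $\Ver_p$ to one finite-dimensional vector space. To descend to a perfect field we use a theorem of Springer (see \cite[III, \S2.4]{Ser}):
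\begin{equation}\label{springer}
\parbox{4.2in}{Over a perfect field of cohomological dimension at most $1$, every nonempty homogeneous space of a connected linear algebraic group has a rational point.}
\end{equation}

\section{Some results on tensor powers}

By a {\em category} we mean an additive $\F$-linear rigid symmetric monoidal category with $\End(\one)=\F$. {\em Functors} are linear and symmetric monoidal. The group $S_m$ acts on $X^{\otimes m}$, with $\sigma$ moving the $i$th factor to position $\sigma(i)$. For $x\in\End(X)$ one has
\begin{equation}\label{cycles}
\tr(\sigma\circ x^{\otimes m})=\prod_c\tr(x^{|c|}),
\end{equation}
where $c$ ranges over the cycles of $\sigma$.

A {\em model} in a category is a triple $(X,\beta,h)$. Here $\beta:X\otimes X\to\one$ is $S_2$-invariant and induces an isomorphism $X\to X^*$, and $h$ is a sequence of $S_d$-invariant morphisms $h_d:\one\to X^{\otimes d}$ ($d\in\N$). Given a $k$-fragment $G$, place $h_d$ at each unlabeled vertex of degree $d$ and contract along the edges by means of $\beta$. An edge with two labeled ends contributes the copairing dual to $\beta$, and $\bigcirc$ contributes $\dim X$. By the invariance of $\beta$ and $h_d$, this gives a well-defined morphism $T_G:\one\to X^{\otimes k}$. For $k=0$ it is a scalar $Z(G)$, and we call $Z$ the {\em partition function} of the model. Since $Z(G\cdot H)$ is the contraction of $T_G$ with $T_H$,
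\begin{equation}\label{upper}
r_k(Z)\le\dim\Hom(\one,X^{\otimes k}).
\end{equation}

A functor maps each model to a model with the same partition function. The {\em orthogonal sum} of two models is $(X\oplus X',\beta\oplus\beta',h+h')$. On connected graphs, including $\bigcirc$, its partition function is the sum of the two partition functions. An edge-coloring model is the same as a model on a vector space with an orthonormal basis: $y$ lists the coordinates of the tensors $h_d$.

Let $s_m(X)$ be the dimension of the span of $S_m$ in $\End(X^{\otimes m})$. Let $P(r,m)$ be the number of $\sigma\in S_m$ for which $[m]$ can be split into at most $r$ sets on which $\sigma$ is increasing. By Schensted's theorem \cite{Sche}, $P(r,m)$ is the sum of the squared degrees of the irreducible complex representations of $S_m$ whose partitions have at most $r$ parts. Hence, by \cite[Propositions 2 and 3]{Sch},
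\begin{equation}\label{P}
\sup_{m\ge1}P(r,m)^{1/m}=r^2 .
\end{equation}
The first assertion below is known for vector spaces (cf.\ \cite{RSS}). We include a proof valid in every characteristic. For more on the growth of $s_m$, see \cite{Cou}.

\begin{proposition}\label{summand}
If $\one^{\oplus r}$ is a direct summand of $Y$, then $s_m(Y)\ge P(r,m)$. Consequently, if $s_m(X)\le R^{2m}$ for all $m\ge1$, where $R\ge0$, and $\one^{\oplus r}$ is a direct summand of $X^{\otimes k}$ with $k\ge1$, then $r\le R^k$.
\end{proposition}

\begin{proof}
Choose $a_i:\one\to Y$ and $b_i:Y\to\one$ ($i\in[r]$) with $b_ia_j=\delta_{ij}$. For $u\in[r]^m$ put $a_u=a_{u_1}\otimes\cdots\otimes a_{u_m}$, and define $b_u$ likewise. Then $b_w\sigma a_u$ equals $1$ if $w_{\sigma(i)}=u_i$ for all $i$, and $0$ otherwise.

Order $S_m$ lexicographically. Let $\tau$ be counted by $P(r,m)$. Choose $u\in[r]^m$ such that $\tau$ is increasing on each set $\{i\mid u_i=c\}$, and define $w$ by $w_{\tau(i)}=u_i$. Then $\tau$ is the least permutation $\sigma$ with $b_w\sigma a_u\ne0$. So $\tau$ is not a linear combination of smaller permutations in $\End(Y^{\otimes m})$. This proves the first assertion.

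For the second, $P(r,m)\le s_m(X^{\otimes k})\le s_{km}(X)\le R^{2km}$, and \eqref{P} applies.
\end{proof}

\section{Proof of Theorem \ref{gap} and its corollary}

Let $f:\cG\to\F$ be multiplicative. We recall the category associated with $f$ (cf.\ \cite[Section 3]{Whi}); its construction does not depend on the field or on any rank bound. Take objects $V^{\otimes k}$ ($k\in\N$), and let $\Hom(V^{\otimes k},V^{\otimes l})$ be the space of linear combinations of $(k+l)$-fragments modulo $\cI_{k+l}$. Composition is gluing, the tensor product is disjoint union, and the symmetry and the self-duality of $V$ are given by matchings.

These operations are well defined. Indeed, if $x\in\cI_k$ is relabeled, combined with other fragments, and finally closed up, the result is $x\cdot H$ for some $k$-fragment $H$, so $f$ vanishes on it. By multiplicativity, $G-f(G)\emptyset\in\cI_0$ for each graph $G$. Hence $\End(\one)=\F$, and $G$ represents the scalar $f(G)$.

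Let $\cC_f$ be obtained by adjoining finite direct sums and images of idempotents. It is a category in our sense, and
\[
\dim\Hom(V^{\otimes k},V^{\otimes l})=r_{k+l}(f).
\]
The pairing $(x,z)\mapsto\tr(zx)$ on $\Hom(A,B)\times\Hom(B,A)$ is nondegenerate. This holds by construction for tensor powers of $V$, and it passes to direct sums and summands. Finally, the single edge and the stars with labeled leaves form a model on $V$ with partition function $f$. We call it the {\em tautological model}.

\begin{proposition}\label{match}
Suppose that the matchings on $[2n]$ are linearly dependent modulo $\cI_{2n}$. Then for each $m\ge1$, the matchings on $[2m]$ span a space of dimension at most $(2n-2)^{2m}$ modulo $\cI_{2m}$.
\end{proposition}

\begin{proof}
View a matching on $[2m]$ as an involution $\mu$, and order matchings lexicographically by $(\mu(1),\ldots,\mu(2m))$. The largest matching on $[2n]$ is $\nu:i\mapsto2n+1-i$, whose edges are pairwise nested. Relabeling preserves $\cI_{2n}$ and is transitive on matchings. So some linear relation involves $\nu$, and $\nu$ is congruent to a linear combination of smaller matchings.

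Suppose that a matching $\mu$ on $[2m]$ has $n$ pairwise nested edges. They form a copy of $\nu$ on a set of $2n$ points. Substituting the relation on this set writes $\mu$, modulo $\cI_{2m}$, as a combination of smaller matchings. Hence the space in question is spanned by the matchings without $n$ pairwise nested edges.

In such a matching, let the {\em depth} of an edge be the largest size of a chain of nested edges in which it is innermost. Depths lie in $[n-1]$. No two edges of the same depth are nested, so among them the $j$th left end is joined to the $j$th right end. Therefore the matching is determined by recording, for each of the $2m$ points, the depth of its edge and whether it is a left or a right end. There are at most $(2n-2)^{2m}$ such records.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Permutations are matchings, so $s_m(V)\le(2n-2)^{2m}$ for all $m\ge1$ by Proposition \ref{match}. Suppose that $C_{f,k}$ has a nonsingular $r\times r$ submatrix. Taking suitable combinations of its rows and columns gives $a_i:\one\to V^{\otimes k}$ and $b_i:V^{\otimes k}\to\one$ ($i\in[r]$) with $b_ia_j=\delta_{ij}$. So $\one^{\oplus r}$ is a direct summand of $V^{\otimes k}$, and $r\le(2n-2)^k$ by Proposition \ref{summand}.
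\end{proof}

The next proposition is due to Schrijver \cite[Propositions 4 and 5]{Sch} and, in this form, to Whistler \cite{Whi}, both over $\C$. We repeat the argument to show that the characteristic plays no role.

\begin{proposition}\label{semisimple}
If $\F$ is algebraically closed and $r_k(f)\le R^k$ for all $k$, where $R\ge1$, then $\cC_f$ satisfies the hypotheses of \eqref{fiber}.
\end{proposition}

\begin{proof}
Each object $A$ is a summand of some $V^{\otimes k_1}\oplus\cdots\oplus V^{\otimes k_c}$. With $k=\max k_j$ we get
\begin{equation}\label{growth}
\dim\End(A^{\otimes m})\le(cR^k)^{2m}.
\end{equation}
Suppose that $x\in\End(A)$ is nilpotent and $\tr(x)\ne0$. Replacing $x$ by its last power with nonzero trace, we may assume that $\tr(x^j)=0$ for all $j\ge2$. By \eqref{cycles}, $\tr(\tau^{-1}\sigma\circ x^{\otimes m})$ is nonzero exactly when $\sigma=\tau$. So $s_m(A)=m!$, contradicting \eqref{growth} for large $m$.

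Thus nilpotent endomorphisms have trace zero. The radical of $\End(A)$ therefore lies in the kernel of the trace pairing, and is zero. As idempotents split, each object is a finite sum of objects with endomorphism algebra $\F$. If $A,B$ are two such objects, semisimplicity of $\End(A\oplus B)$ shows that $\Hom(A,B)=0$ unless $A\cong B$. So $\cC_f$ is semisimple, and \eqref{growth} bounds the length of $A^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of the corollary]
Part (a) follows from Theorem \ref{gap} and \eqref{whistler}, as $(2n-1)!!$ grows faster than any exponential.

For (b), use \eqref{P} to choose $m\ge1$ with $P(d+1,m)>d^{2m}$. Necessity follows from \eqref{upper}. Conversely, let $f(\bigcirc)=d$ and $r_{2m}(f)\le d^{2m}$. Then $r_{2m}(f)<m!\le(2m-1)!!$. By Theorem \ref{gap}, Proposition \ref{semisimple} and \eqref{fiber}, a faithful functor maps the tautological model to a model on a super vector space $X=\C^{a|b}$, with $a-b=d$. If $b>0$, then $a\ge d+1$, and Proposition \ref{summand} gives the contradiction
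\[
r_{2m}(f)\ge s_m(V)=s_m(X)\ge P(d+1,m)>d^{2m}.
\]
So $X=\C^d$, and we choose an orthonormal basis.
\end{proof}

\section{Some results on the Verlinde category}

Let $K$ be a field of characteristic $p>0$. We recall some standard facts (see \cite[Section 3]{Ost}). The indecomposable objects of $\Rep_K(\Z/p)$ are the Jordan blocks $J_1,\ldots,J_p$, with $J_i$ of dimension $i$. The category $\Ver_p(K)$ is the quotient of $\Rep_K(\Z/p)$ by the morphisms in the kernel of the trace pairing. Its morphism spaces commute with extension of $K$. The quotient functor $Q$ is surjective on morphisms, and $Q(J_p)=0$.

The category $\Ver_p(K)$ is semisimple. Its simple objects are $L_i:=Q(J_i)$ for $i\in[p-1]$, with $L_1=\one$, $\End(L_i)=K$ and $\dim L_i=i$ in $K$. One has $L_{p-1}\otimes L_i\cong L_{p-i}$. The map $L_i\mapsto\phi_i$ extends to a real-valued function $\phi$ on objects that is additive on direct sums and multiplicative on tensor products. Note that $1\le\phi_i\le i$.

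For $X=L_{i_1}\oplus\cdots\oplus L_{i_t}$, put $X^\sharp:=J_{i_1}\oplus\cdots\oplus J_{i_t}$ and $|X|:=i_1+\cdots+i_t$. We have decompositions
\[
X^{\otimes d}=\bigoplus_{w\in[t]^d}X_w,\qquad (X^\sharp)^{\otimes d}=\bigoplus_{w\in[t]^d}X^\sharp_w,
\]
where $X_w=L_{i_{w_1}}\otimes\cdots\otimes L_{i_{w_d}}$, and similarly for $X^\sharp_w$. The group $S_d$ permutes the summands. The stabilizer of $w$ is $S_w=\prod_aS_{d_a}$, where $d_a$ is the number of occurrences of $a$ in $w$.

The two parts of the next proposition are known; see \cite{EOV} and \cite[Section 4]{CEO}.

\begin{proposition}\label{powers}
{\rm(a)} If $2\le i\le p-1$, then $\sum_{\sigma\in S_{p-1}}\sigma$ acts as zero on $L_i^{\otimes(p-1)}$.

{\rm(b)} The element $q_m$ acts as zero on $X^{\otimes m}$ if and only if $m>|X|$.
\end{proposition}

\begin{proof}
(a) Since $L_{p-1}^{\otimes2}\cong\one$, the flip on this object is a scalar. This scalar equals its trace, which is $\dim L_{p-1}=-1$. So under $L_i\cong L_{p-1}\otimes L_{p-i}$, the symmetrizer on $L_i^{\otimes(p-1)}$ becomes the tensor product of an identity with $q_{p-1}$ acting on $L_{p-i}^{\otimes(p-1)}$. The latter is zero already on $J_{p-i}^{\otimes(p-1)}$, because $p-i<p-1$.

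(b) If $m>|X|$, then $q_m$ is zero on $(X^\sharp)^{\otimes m}$, hence on $X^{\otimes m}$. If $m\le|X|$, choose $w\in[t]^m$ with $d_a\le i_a$ for all $a$. The component of $q_m$ from $X_w$ to $X_w$ is $\sum_{\sigma\in S_w}\sgn(\sigma)\sigma$. By \eqref{cycles}, its trace is $\prod_ai_a(i_a-1)\cdots(i_a-d_a+1)$, which is nonzero in $K$.
\end{proof}

\begin{proposition}\label{lift}
Every model $(X,\beta,h)$ in $\Ver_p(K)$ is the image under $Q$ of a model on $X^\sharp$. Hence its partition function is that of a model on a $K$-vector space of dimension $|X|$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by forgetting the action of $\Z/p$. If $p=2$, then $X^\sharp$ is a trivial module, and $Q$ is bijective on morphisms between trivial modules. So let $p$ be odd.

Lift $\beta$ and average over $S_2$, to get a symmetric lift $\tilde\beta$. View it as a map $X^\sharp\to(X^\sharp)^*$, and let $g$ be a lift of the inverse of $Q(\tilde\beta)$. By Fitting's lemma, $X^\sharp=U_0\oplus U_1$, with $g\tilde\beta$ nilpotent on $U_0$ and invertible on $U_1$. As $Q(g\tilde\beta)$ is the identity, $Q(U_0)=0$. Since $X^\sharp$ has no summand $J_p$, this forces $U_0=0$. So $\tilde\beta$ is nondegenerate.

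Now fix $d$, and let $h_w:\one\to X_w$ be the components of $h_d$. Each $h_w$ is $S_w$-invariant. We claim that it has an $S_w$-invariant lift $\tilde h_w:\one\to X_w^\sharp$.

Suppose first that $i_a\ge2$ and $d_a\ge p-1$ for some $a$. The symmetrizer on $p-1$ of the positions with letter $a$ multiplies $h_w$ by $(p-1)!\ne0$. It is zero by Proposition \ref{powers}(a). So $h_w=0$, and we take $\tilde h_w=0$.

Otherwise, the subgroup $S':=\prod_{a:\,i_a\ge2}S_{d_a}$ of $S_w$ has order prime to $p$. The other factors of $S_w$ permute copies of the trivial module $J_1$, so they act trivially on $X^\sharp_w$. Hence the average over $S'$ of any lift of $h_w$ is an $S_w$-invariant lift. This proves the claim.

Let $w$ run through representatives of the $S_d$-orbits on $[t]^d$. Then
\[
\tilde h_d:=\sum_w\ \sum_{\sigma\in S_d/S_w}\sigma\tilde h_w
\]
is well defined and $S_d$-invariant, and $Q(\tilde h_d)=h_d$.
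\end{proof}

It remains to arrange an orthonormal basis.

\begin{proposition}\label{forms}
Let $K$ be perfect. The partition function of a model on an $n$-dimensional $K$-vector space $U$ is the partition function of an edge-coloring model over $K$. If $p=2$, one can take $n+2$ colors. If $p$ is odd and $K$ is algebraically closed, one can take $n$ colors.
\end{proposition}

\begin{proof}
The partition function does not change if we add an orthogonal summand that has $h=0$ and dimension divisible by $p$.

If $p=2$, add $K^2$ with the standard form. The resulting form is not alternating, so it has an orthogonal basis. This can be normalized, since all elements of $K$ are squares.

Let $p$ be odd. If $K$ is algebraically closed, $U$ itself has an orthonormal basis. In general, $(U,\beta)\oplus(U,-\beta)$ is a sum of hyperbolic planes. The sum of two hyperbolic planes has an orthonormal basis already over $\F_p$, where forms are classified by dimension and discriminant. So $U$ is an orthogonal summand of the standard space $K^{n'}$ for every large $n'$. Choose $n'\equiv n\pmod p$.
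\end{proof}

\section{Proof of Theorems \ref{main} and \ref{colors}}

In Theorem \ref{main}, (i) implies (ii) by \eqref{upper}, and (ii) clearly implies (iii). By Theorem \ref{gap}, (iii) implies (ii). So assume (ii).

Let $\Fb$ be an algebraic closure of $\F$. Extending scalars to $\Fb$ preserves the ranks $r_k(f)$ and replaces $\cI_k$ by $\cI_k\otimes\Fb$. Form $\cC_f$ over $\Fb$. By Proposition \ref{semisimple} and \eqref{fiber}, there is a faithful functor $\omega:\cC_f\to\Ver_p(\Fb)$. It maps the tautological model to a model $(X,\beta,h)$ with partition function $f$. We may take
\[
X=\bigoplus_{i=1}^{p-1}L_i^{\oplus m_i}.
\]
If $\F=\Fb$, Propositions \ref{lift} and \ref{forms} now give (i). We prove Theorem \ref{colors} before turning to other fields.

\begin{proof}[Proof of Theorem \ref{colors}]
Since $\omega$ is faithful, Proposition \ref{powers}(b) shows that $q_m\in\cI_{2m}$ if and only if $m>|X|$. So $N(f)=|X|=\sum m_ii$.

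By \eqref{upper}, $r_k(f)\le\dim\Hom(\one,X^{\otimes k})\le\phi(X)^k$, so $\rho(f)\le\phi(X)$. For the reverse inequality we compare the actions of $S_m$, as Whistler does over $\C$. By faithfulness,
\[
s_m(X)=s_m(V)\le r_{2m}(f)\le\rho(f)^{2m}.
\]
Write $X^{\otimes k}\cong\bigoplus_iL_i^{\oplus n_i}$. As $X$ is self-dual, $\one$ has multiplicity $\sum n_i^2$ in $X^{\otimes2k}$. So $\sum n_i^2\le\rho(f)^{2k}$ by Proposition \ref{summand}. The Cauchy--Schwarz inequality gives
\[
\phi(X)^{2k}=\Big(\sum_in_i\phi_i\Big)^2\le\rho(f)^{2k}\sum_i\phi_i^2 .
\]
Letting $k\to\infty$, we obtain $\rho(f)=\phi(X)=\sum m_i\phi_i$. The inequalities between $\rho(f)$ and $N(f)$ follow from $\phi_i\le i\le(p-1)\phi_i$.

If $f=Z_y$ with $n$ colors, then $q_{n+1}$ acts as zero on $(\F^n)^{\otimes(n+1)}$, so $q_{n+1}\in\cI_{2n+2}$ and $n\ge N(f)$. Also $n=f(\bigcirc)=\dim X$ in $\F$, so $n\equiv N(f)\pmod p$. On the other hand, Propositions \ref{lift} and \ref{forms} give a model with $N(f)$ colors if $p$ is odd, and with $N(f)+2$ colors if $p=2$. This proves the statement on the least number of colors, and necessity in the last statement.

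For sufficiency, note that $q_{n+1}\in\cI_{2n+2}$ is a linear dependence among matchings. By Theorem \ref{gap}, $f$ satisfies (ii). Hence, by the above, $n\ge N(f)$ and $n\equiv N(f)\pmod p$. Add $n-N(f)$ colors to a model with $N(f)$ colors, extending $y$ by zero.
\end{proof}

Now let $\F$ be any perfect field of characteristic $p$, and put $\Gamma=\Gal(\Fb/\F)$. The object $X$ is defined over $\F_p$. So $\Gamma$ acts on the models on $X$ over $\Fb$. So does the connected group $H=\operatorname{Aut}(X)=\prod_i\GL_{m_i}$, which is defined over $\F$.

\begin{proposition}\label{descent}
There is a finite extension $K$ of $\F$, of degree prime to $p$, such that $f$ is the partition function of a model in $\Ver_p(K)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of models on $X$ over $\Fb$ for which the linear extension of $G\mapsto T_G$ vanishes on $\cI_k$ for every $k$. It contains $(X,\beta,h)$, and it is stable under $H(\Fb)$. It is also stable under $\Gamma$, because the $\cI_k$ are defined over $\F$.

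Each member of $\Omega$ has partition function $f$ and defines a functor $\cC_f\to\Ver_p(\Fb)$ with $V\mapsto X$. This functor is exact and faithful, as $\cC_f$ is semisimple and rigid. By the uniqueness in \eqref{fiber}, any two such functors are isomorphic. The component at $V$ of an isomorphism is an element of $H(\Fb)$ that carries the one model to the other. So $\Omega$ is a single $H(\Fb)$-orbit.

The stabilizers in $H(\Fb)$ of the truncations $(\beta,h_0,\ldots,h_D)$ form a descending chain of closed subgroups. Choose $D$ such that the chain is constant from $D$ on. Then truncation is a $\Gamma$-equivariant bijection from $\Omega$ onto an orbit $\Omega_D$ in a finite-dimensional representation of $H$ defined over $\F$. This orbit is locally closed and $\Gamma$-stable. As $\F$ is perfect, it is a homogeneous space of $H$ defined over $\F$.

Let $\F'$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gamma$. It is perfect. Its absolute Galois group is a pro-$p$ group, and fields of characteristic $p$ have cohomological $p$-dimension at most $1$ \cite[II, \S2.2]{Ser}. So $\F'$ has cohomological dimension at most $1$. By \eqref{springer}, $\Omega_D$ has a point over $\F'$, and hence over a finite extension $K\subseteq\F'$ of $\F$. The degree $[K:\F]$ is prime to $p$. The corresponding member of $\Omega$ is fixed by $\Gal(\Fb/K)$, so it is a model in $\Ver_p(K)$.
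\end{proof}

By Propositions \ref{descent} and \ref{lift}, $f$ is the partition function of a model on a $K$-vector space $U$, where $e:=[K:\F]$ is prime to $p$. Use the bilinear form to regard the vertex tensors as symmetric multilinear forms on $U$. Composing all these forms with the trace $K\to\F$ gives a model on $U$ as an $\F$-vector space. Over $\Fb$ it becomes the orthogonal sum of the $e$ conjugates of the original model, each of which has partition function $f$. So it takes the value $ef(G)$ on every connected graph $G$.

Choose $c\ge1$ with $ce\equiv1\pmod p$. The orthogonal sum of $c$ copies of this model agrees with $f$ on connected graphs, and hence on all graphs. Proposition \ref{forms} turns it into an edge-coloring model over $\F$. This proves Theorem \ref{main}. \qed

\section{Some examples}\label{examples}

For $d\in\F$, let $f_d(G):=d^j$ if $G$ consists of $j\ge0$ vertexless loops, and $f_d(G):=0$ if $G$ has a vertex. Each row of $C_{f_d,2n}$ is a multiple of the row of a matching, so $r_{2n}(f_d)\le(2n-1)!!$. The permutations in $S_m$ give a submatrix of $C_{f_d,2m}$, which is the matrix $M_m(d)$ of \cite{Sch}.

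\begin{example}[the bounds in Theorem \ref{gap}]
Take $d=1/2$ in characteristic $0$, and $d\notin\F_p$ in characteristic $p$. The ranks $r_k(f_d)$ are not exponentially bounded. In the first case $M_m(d)$ has rank $m!$ by \cite[Proposition 2]{Sch}. In the second case, Theorem \ref{main} over $\Fb$ would give $f_d(\bigcirc)\in\F_p$. So Theorem \ref{gap} yields $r_{2n}(f_d)=(2n-1)!!$ for all $n$, and the threshold cannot be raised for any $n$.

Next take $d=2-2n$ in characteristic $0$. For each matching $\mu$ on $[2n]$,
\[
\sum_{\mu'}f_d(\mu\cdot\mu')=d(d+2)\cdots(d+2n-2)=0,
\]
where $\mu'$ ranges over all matchings. Hence $r_{2n}(f_d)<(2n-1)!!$. By \cite[Proposition 3]{Sch}, $\rho(f_d)\ge2n-2$. So the base cannot be lowered.
\end{example}

\begin{example}[irrational growth]
Let $p=5$. The module $J_3=S^2J_2$ has an invariant nondegenerate symmetric form, so $f_3$ is the partition function of a model on $L_3$ with $h=0$. By \eqref{upper}, $\rho(f_3)\le\phi_3=(1+\sqrt5)/2$. Since $N(f_3)\equiv3\pmod5$, Theorem \ref{colors} forces $\rho(f_3)=(1+\sqrt5)/2$ and $N(f_3)=3$. So, in contrast with \eqref{whistler}, the growth rate need not be a number of colors.
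\end{example}

\begin{example}[characteristic $2$]
Give $\F^2$ the alternating form with $\beta(e_1,e_2)=1$. Let $h_1=e_1$, $h_2=e_2\otimes e_2$, and $h_d=0$ otherwise, and let $f$ be the partition function. Both $e_1$ and $e_2$ are tensors of $1$-fragments, so $r_1(f)=2$ and $N(f)=2$. Also $f(G\cdot G)=0$ for each $1$-fragment $G$. In a $2$-color edge-coloring model for $f$, the vectors $T_G$ would span $\F^2$ and satisfy $x_1^2+x_2^2=0$. This equation defines a line, so $N(f)+2$ colors are needed.
\end{example}

\begin{example}[imperfect fields, and the factor $p-1$]
Let $\F$ have characteristic $p$, and let $A$ be a central simple $\F$-algebra of degree $e\ge2$. Write $A\otimes\Fb=\End(W)$. Let $a_3,\ldots,a_{e^2+2}$ be a basis of $A$, and put $a_d=0$ for all other $d$.

Let $X$ be the orthogonal sum of the hyperbolic space $W\oplus W^*$ and a line spanned by a unit vector $u$. The operator $a_d\oplus a_d^{\sf T}$ is self-adjoint, so it corresponds to a symmetric tensor $t_d$. Put $h_0=0$ and $h_1=u$. For $d\ge2$, let $h_d$ be the sum of the $\binom d2$ tensors having $t_d$ in two positions and $u$ in the others. Let $f$ be the partition function. Then $f(\bigcirc)=2e+1$. On a graph without vertexless loops, $f$ is a sum of products of terms
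\begin{equation}\label{circuit}
\tr(a_{d_1}\cdots a_{d_s})+\tr(a_{d_s}\cdots a_{d_1}),
\end{equation}
with one factor for each circuit formed by the edges that do not carry $u$. These are reduced traces, so $f$ takes its values in $\F$. By \eqref{upper}, $r_k(f)\le(2e+1)^k$.

Suppose that $f=Z_y$ for an $n$-color model $y$ over $\F$. Let $b_d$ be the $n\times n$ matrix that $y$ assigns to the star with two labeled and $d-2$ unlabeled leaves. Gluing such stars into a circuit shows that $\tr(b_{d_1}\cdots b_{d_s})$ equals \eqref{circuit} for all $s\ge1$.

Regard $\Fb^n$, $W$ and $W^*$ as modules over the free algebra with one generator for each $d\in\{3,\ldots,e^2+2\}$, acting by $b_d$, $a_d$ and $a_d^{\sf T}$ respectively. The modules $W$ and $W^*$ are simple. They are not isomorphic, since otherwise transposition would preserve products in $\End(W)$. By the density theorem, some element without constant term acts on $W$ as an idempotent of rank one, and acts as zero on $W^*$ and on all composition factors of $\Fb^n$ not isomorphic to $W$. Taking its trace shows that $W$ has multiplicity congruent to $1$ modulo $p$ in $\Fb^n$. The same holds for $W^*$.

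Now let $A$ be a division algebra of degree $p$, for instance the cyclic algebra $(\F_{p^p}(t)/\F_p(t),t)$ over $\F=\F_p(t)$. A composition factor of $\F^n$ contributes $p$ copies of $W$ if it is isomorphic to $A$, and none otherwise. This is a contradiction. So Theorem \ref{main} fails over $\F_p(t)$.

Finally, let $\F$ be algebraically closed and $p$ odd. Replace $W\oplus W^*$ by $(W\oplus W^*)\otimes L_{p-1}$ in $\Ver_p(\F)$, using the alternating form on $W\oplus W^*$. Each term \eqref{circuit} is then multiplied by $\dim L_{p-1}=-1$, while still $\rho(f)\le2e+1$. The multiplicities of $W$ and $W^*$ are now congruent to $-1$ modulo $p$, so $N(f)\ge2e(p-1)$. As $e$ is arbitrary, the factor $p-1$ in Theorem \ref{colors} is best possible.
\end{example}

\end{document}
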